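\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\kk{\mathbf{k}}
\def\dd{\mathfrak{d}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\uu{\mathfrak{u}}
\def\spa{\mathfrak{sp}}
\def\csp{\mathfrak{csp}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\LL{\mathcal{L}}
\def\Soc{\mathcal{S}}
\def\d{\partial}
\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\de{\delta}
\def\ot{\otimes}
\def\bt{\boxtimes}
\def\ti{\widetilde}
\def\one{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
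\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}

\begin{document}

\title[Contact Lie Pseudoalgebras in Arbitrary Characteristic]
{Irreducible Modules over Contact Lie Pseudoalgebras in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov, D'Andrea and Kac classified the finite irreducible modules over the contact Lie pseudoalgebra $K(\dd,\theta)$ when the base field is algebraically closed of characteristic zero. We classify them over an arbitrary field, characteristics $2$ and $3$ included. In characteristic $p$ there are irreducible modules that are not quotients of tensor modules, and all of these are induced. The remaining ones are tensor modules or images of explicit differentials of order one or two. We find their ranks and the nontrivial composition factors of the reducible tensor modules, whose number is unbounded as $\dim\dd=2N+1$ grows. The reducible tensor modules all have length two exactly when $p=0$ or $p>N+1$. For smaller $p$, periodic complexes appear in place of the Rumin complex.
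\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Lie pseudoalgebra} over a cocommutative Hopf algebra $H$ is an $H$-module $L$ with a bracket taking values in $(H\ot H)\ot_H L$. For $H=\kk[\d]$ this is a Lie conformal algebra. Pseudoalgebras and their modules are called \emph{finite} if they are finitely generated over $H$. Let $H=U(\dd)$, where $\dd$ is a finite-dimensional Lie algebra. For $\kk$ algebraically closed of characteristic $0$, the finite simple Lie pseudoalgebras were determined in \cite{BDK}, and their finite irreducible modules in \cite{BDK1,BDK2,BDK3,D}.

We are concerned with the contact series. Let $\dim\dd=2N+1\ge3$, and let $\theta\in\dd^*$ be such that $\om(a,b)=-\theta([a,b])$ is nondegenerate on $V=\ker\theta$. Define $s\in\dd$ by $\om(s,\dd)=0$ and $\theta(s)=-1$. Choose bases $\{\d_i\}$, $\{\d^i\}$ of $V$ with $\om(\d^i,\d_l)=\de^i_l$. Then $K(\dd,\theta)=He$ is the free $H$-module of rank one with
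\[
[e*e]=(r+s\ot1-1\ot s)\ot_H e,\qquad r=\sum_i\d_i\ot\d^i .
\]
The main theorem of Bakalov, D'Andrea and Kac \cite[Theorem 9.2]{BDK2} says that a finite irreducible $K(\dd,\theta)$-module is either a tensor module or the image of a differential in a twisted version of Rumin's complex \cite{Rum}. It contains the results announced by Kostrikin \cite{Ko}. The reducible tensor modules have length two \cite[Theorem 9.1]{BDK2}.

In the present paper we remove all hypotheses on the field. Let $p\ge0$ be its characteristic. The annihilation algebra $\K$ of $K(\dd,\theta)$ has a filtration $\{\K_n\}$ with $\K_0/\K_1\simeq\csp\,V$. Every finite-dimensional continuous module $R$ over $\dd\oplus\K_0$ induces a $K(\dd,\theta)$-module $\V(R)=H\ot R$, called a \emph{tensor module} if $\K_1R=0$. We prove (Theorem \ref{tmain}) that the finite irreducible modules correspond bijectively to the irreducible $R$ with $\K_0R\ne0$, by passing to the irreducible quotient of $\V(R)$. For such $R$, the module $\V(R)$ is reducible precisely when $R$ is the tensor product of a $\dd$-module with one of
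\[
U_j^-=L_j,\qquad U_j^+=L_j\ot\kk_{\ka_j\nu},\qquad \ka_j=N+1-j,\quad 1\le j\le N.
\]
Here $L_j$ is the $j$-th irreducible fundamental module, viewed as a subquotient of $\bigwedge^jV$, and $\nu$ is the similitude character. The irreducible quotients $\LL_j^\pm$ of $\V(U_j^\pm)$ are images of explicit differentials, and their ranks are
\begin{equation}\label{ranks}
\rk\LL_j^-=\begin{cases}d_{j-1}+d_{j-2},&\ka_j\not\equiv-1,\\ d_{j-1},&\ka_j\equiv-1,\end{cases}
\qquad \rk\LL_j^+=d_j+d_{j-1},\quad \ka_j\not\equiv0 .
\end{equation}
Congruences are modulo $p$, and $d_i$ is the dimension of the $i$-th irreducible fundamental module of $\Sp_{2N-2}$, with $d_0=1$ and $d_{-1}=d_N=0$. For $\ka_j\equiv0$ one has $\LL_j^+=\LL_j^-$.

For $p=0$ this recovers the theorem of \cite{BDK2}. For $p>0$ three things change. First, $\K_1$ need not act trivially on $R$. This gives irreducible modules that are not quotients of tensor modules; their ranks are divisible by $p$, and rank $p$ occurs. Second, for $p\le N+1$ there is a new second-order differential for every $j$ with $\ka_j\equiv-1$, and the differentials close up into periodic complexes. Third, the length of $\V(U_j^\pm)$ depends on the $p$-adic expansion of $\ka_j$ and can be arbitrarily large (Theorem \ref{tfactors}). As in \cite{BDK2}, irreducible modules over finite-dimensional Lie algebras serve as the parameters of the classification. Modules with zero action do not count as irreducible, and for $0<p\le N+1$ we do not compute their multiplicities in tensor modules.

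The closest earlier work in positive characteristic deals with the \emph{finite-dimensional} contact Lie algebras. Holmes \cite{Ho} showed that their restricted induced modules are simple apart from a few exceptional ones, of which the $\V(U_j^\pm)$ are counterparts; see also Hu \cite{Hu}. Holmes and Zhang \cite{HZ} treated $p$-characters of height at most one. For $p\ge5$, Ma \cite{Ma} has recently described extensions between the exceptional restricted modules, using resolutions of Rumin type and Adamovich's work on symplectic Weyl modules. We do not use these results. For the modules considered here the divided powers are not truncated, which allows us to treat all heights and all primes together.

Proposition \ref{plevel} is an analog of a theorem of Rudakov in characteristic $0$ \cite{Rud}, reproved in \cite{Li}. The idea that every nonzero submodule of a tensor module contains certain vectors of degree two is taken from \cite[Section 7]{BDK2}. We replace the subsequent arguments of \cite{BDK2}, which rely on the Euler field, complete reducibility and symmetrization, by identities with integer coefficients. The count of composition factors uses the branching rule of Baranov and Suprunenko \cite{BS}.

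Throughout, $\kk$ is an arbitrary field of characteristic $p\ge0$, and $\equiv$ denotes equality of integers in $\kk$.

\section{Preliminaries}

This section collects what we need about modules over $K(\dd,\theta)$ and over the symplectic group.

\subsection{The annihilation algebra}
We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ for the coproduct, $S$ for the antipode and $\varepsilon$ for the counit. The commutative algebra $X=H^*$ has unit $\one=\varepsilon$. Each $a\in\dd$ gives two derivations of $X$:
\[
\<ax,h\>=-\<x,ah\>,\qquad \<D_ax,h\>=\<x,ha\>.
\]
Identifying $x$ with $-x\ot_He$, we view the annihilation algebra $\K$ as the space $X$ with the bracket
\begin{equation}\label{bracket}
\<[x,y],h\>=\<x\ot y,\Delta(h)\beta\>,\qquad \beta=s\ot1-1\ot s-r .
\end{equation}
In other words,
\[
[x,y]=(D_sx)y-xD_sy-\sum_i(D_{\d_i}x)(D_{\d^i}y).
\]
The map $x\mapsto-xD_s-\sum(D_{\d_i}x)D_{\d^i}$ identifies $\K$ with the vector fields in $X\ot\dd$ that preserve $X\ot V$. So the Jacobi identity holds in every characteristic.

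Give $V$ weight $1$ and $s$ weight $2$. For $n\ge-2$, let $\K_n$ be the annihilator of all products of weight at most $n+1$. By \eqref{bracket}, $[\K_m,\K_n]\subset\K_{m+n}$. A module is \emph{conformal} if each of its vectors is killed by some $\K_n$. For such a module $E\ne0$ and $n\ge0$, put $E^{[n]}=\{m\in E\mid\K_{n+1}m=0\}$. The \emph{level} of $E$ is the least $n\ge0$ with $E^{[n]}\ne0$. Elements of $E^{[0]}$ are called \emph{singular}.

Modules over $K(\dd,\theta)$ are the same as conformal modules over $\ti\K=\dd\ltimes\K$. This is \cite[Proposition 9.1]{BDK}, whose proof uses only the Hopf algebra axioms. Both structures are encoded by a map $\gamma\colon E\to H\ot E$: if $\gamma(m)=\sum h_i\ot m_i$, then
\[
x\cdot m=\sum\<x,h_i\>m_i,\qquad e*m=-\sum(S(h_i)\ot1)\ot_Hm_i .
\]
One has $\gamma(hm)=\Delta(h)\gamma(m)$. A module is \emph{irreducible} if it is a simple $\ti\K$-module on which $\K$ acts nontrivially.

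Define an invertible operator on $H\ot E$ by $T(h\ot m)=h_{(1)}\ot S(h_{(2)})m$. Then $T\gamma(W)\subset H\ot W$ for every submodule $W$, and
\begin{equation}\label{Tlinear}
T\gamma(hm)=(h\ot1)\,T\gamma(m).
\end{equation}

\begin{lemma}[cf.\ {\cite[Corollary 10.1, Lemma 14.4]{BDK}}]\label{lfinite}
In any module, the $H$-torsion vectors are killed by $\K$. If $E$ is finite and irreducible, then every $E^{[n]}$ is finite-dimensional.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Tlinear}, since $H$ is a domain. If $E$ is finite, \eqref{Tlinear} gives $T\gamma(E)\subset H\ot E_0$ with $\dim E_0<\infty$. For $m\in E^{[n]}$, the first tensor factors of $T\gamma(m)$ have weight at most $n+2$. Finally, $\ker T\gamma$ is the submodule of $\K$-invariants, which is zero for irreducible $E$.
\end{proof}

\subsection{Fundamental modules}\label{sfund}
Fix a symplectic basis $P_1,Q_1,\dots,P_N,Q_N$ of $V$, with $\om(P_i,Q_i)=1$. Let $\nu$ denote the similitude character of $\GSp(V)$ and of its Lie algebra $\csp\,V$. In this subsection we take $\kk$ algebraically closed. The spaces and maps that we construct are defined over the prime field, hence over every field.

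The space $\La^j=\bigwedge^jV$ carries the form $\det(\om(v_a,w_b))$. Let $\eta_v$ be wedge multiplication by $v$, and let $\iota_v$ be the odd derivation with $\iota_vw=\om(w,v)$. These operators are adjoint up to sign. Let $\La^j_0$ be the span of the products of $j$ pairwise orthogonal vectors, and let $\La^j_\perp$ be its orthogonal. Then $\iota_v\La_0^j\subset\La_0^{j-1}$, and hence $\eta_v\La_\perp^{j-1}\subset\La_\perp^j$. The contraction $C\colon\La^j\to\La^{j-2}$ with $\om$ kills $\La_0^j$. Hence $B=-\sum\eta_{P_i}\eta_{Q_i}$ maps $\La^{j-2}$ into $\La^j_\perp$. Writing $P_I$ for the product of the $P_i$ with $i\in I$, and expanding $(P_i+P_l)\wedge(Q_i-Q_l)$, we obtain
\begin{equation}\label{diff}
P_I\wedge(P_i\wedge Q_i-P_l\wedge Q_l)\in\La_0^{|I|+2},\qquad i,l\notin I .
\end{equation}

For $0\le j\le N$, let $L_j$ be the image of $\La^j_0$ in $\La^j/\La^j_\perp$. It is the quotient of a highest weight module by the radical of a nonzero invariant form, so it is the irreducible $\Sp(V)$-module of highest weight $(1^j)$. Define $\csp\,V$-modules
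\[
U(j,\la)=L_j\ot\kk_{\la\nu},\qquad U_j^-=U(j,0),\qquad U_j^+=U(j,\ka_j).
\]

\begin{lemma}\label{lwedge}
If $1\le j\le N$ and $\ka_j\not\equiv-1$, then $\eta_v$ and $\iota_v$ induce maps $L_{j-1}\to L_j$ and $L_j\to L_{j-1}$.
\end{lemma}
\begin{proof}
By adjointness it suffices to show $\eta_v\La_0^{j-1}\subset\La_0^j+\La_\perp^j$. By equivariance we need only consider $v\wedge P_1\wedge\dots\wedge P_{j-1}$ for basis vectors $v$. Up to renumbering, the only nontrivial case is $v=Q_{j-1}$. Put $y_i=P_1\wedge\dots\wedge P_{j-2}\wedge P_i\wedge Q_i$ for $j-1\le i\le N$. These $\ka_j+1$ vectors are congruent modulo $\La_0^j$ by \eqref{diff}, and their sum lies in $\im B$. Hence $y_{j-1}\in\La_0^j+\La_\perp^j$.
\end{proof}

We recall some standard facts \cite[II.2.11, II.3.15, II.3.18]{J}. For $p>0$, the simple restricted $\spa\,V$-modules are, without repetition, the irreducible $\Sp(V)$-modules $L(\mu)$ with $0\le\mu_i-\mu_{i+1}<p$, where $\mu_{N+1}=0$. In particular, the $U(j,\la)$ are irreducible and pairwise non-isomorphic. For $p=2$, the Steinberg module $L(2,1)$ of $\Sp_4$ is free over the restricted enveloping algebra of the span of the positive root vectors.

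Let $V'$ be the span of the $P_i,Q_i$ with $i<N$, and denote the corresponding modules by $L'_i$ and $U'(i,\la)$. They are zero unless $0\le i<N$. Embed $\GSp(V')$ in $\GSp(V)$ so that it fixes $P_N$ and multiplies $Q_N$ by $\nu$; for $N=1$ this group is understood to be the multiplicative group. Put $\deg P_N=1$, $\deg V'=0$ and $\deg Q_N=-1$, and let $\uu$ be the negative part of $\spa\,V$. The module $L=L(\mu)$ is then graded, with extreme components $L^{(\pm\mu_1)}$. If $L$ is irreducible over $\spa\,V$, the PBW theorem gives
\begin{equation}\label{layers}
L=L^{(\mu_1)}\oplus\uu L,\qquad L^{\uu}=L^{(-\mu_1)}.
\end{equation}
For $j\ge1$, both $L_j^{(\pm1)}$ are isomorphic to $L'_{j-1}$ over $\Sp(V')$, and
\begin{equation}\label{top}
U(j,\la)/\uu\,U(j,\la)\simeq U'(j-1,\la).
\end{equation}

Finally, let $p>0$ and $N\ge2$. By \cite[Theorem 1.1]{BS}, the composition factors of $L_j$ over $\Sp(V')$ are given by
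\begin{equation}\label{branch}
[L_j]=[L'_j]+2[L'_{j-1}]+\sum_{t\ge0}b_t(\ka_j)[L'_{j-2p^t}],
\end{equation}
where
\[
b_t(\ka)=\begin{cases}2,&p^{t+1}\mid\ka,\\ 1,&p^t\mid\ka\ \text{ and }\ \ka/p^t\not\equiv0,-1,\\ 0,&\text{otherwise.}\end{cases}
\]

\section{Structure of the Annihilation Algebra}

We show that $\ti\K$ is the direct sum of $\dd$ and a graded Lie algebra depending only on $N$. For characteristic $0$, see \cite[Section 4]{BDK2}.

\subsection{The centralizer of $\K$}
Define $\pi\colon\K\to\dd$ by $\pi(x)=\<x,1\>s+\sum\<x,\d_i\>\d^i$. Its kernel is $\K_0$. For $a\in\dd$ put $a^h=S(h_{(1)})ah_{(2)}\in\dd$, and define $f_a\in\K$ by $\<f_a,h\>=-\theta(a^h)$.

\begin{lemma}\label{linner}
We have $\pi(f_a)=a$ and $[f_a,y]=ay$ for $y\in\K$. The elements $a-f_a$ form an ideal $\ti\dd\simeq\dd$ of $\ti\K$, and $\ti\K=\ti\dd\oplus\K$.
\end{lemma}
\begin{proof}
Every $b\in\dd$ equals $-\theta(b)s+\sum\om(b,\d_i)\d^i$, and $\<D_bf_a,h\>=\om(a^h,b)$. Thus $\pi(f_a)=a$, $D_sf_a=0$, and
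\[
\<[f_a,y],h\>=-\<y,h_{(2)}a^{h_{(1)}}\>=-\<y,ah\>.
\]
A central element of $\K$ is therefore killed by $\dd$, so it is a multiple of $\one$. As $[y,\one]=D_sy$, the center is zero. Hence $\ti\dd$ is the centralizer of $\K$, and the rest follows.
\end{proof}

\subsection{The graded model}
Let $\n=V\oplus\kk z$ be the Heisenberg algebra with $[v,w]=\om(v,w)z$. Grade $A=U(\n)=\bigoplus A_n$ by $\deg V=1$ and $\deg z=2$. Applying the above constructions to $\n$, with $s=z$, we obtain a Lie algebra
\[
\g=A^*=\prod_{n\ge-2}\g_n,\qquad\g_n=A_{n+2}^*.
\]
The map $a\mapsto f_a$ identifies $\n$ with $\g_{-2}\oplus\g_{-1}$. Let $x\mapsto x^a$ be the right action of $A$ extending $x^v=[x,v]$. By Lemma \ref{linner}, $\<x^a,b\>=\<x,ab\>$. In particular,
\begin{equation}\label{gzero}
\om([x,v],w)=\<x,vw\>,\qquad [x,z]=\<x,z\>z,\qquad x\in\g_0.
\end{equation}
Functionals on $A_2$ are the bilinear forms $q$ on $V$ for which $q(v,w)-q(w,v)$ is a multiple of $\om$. So \eqref{gzero} identifies $\g_0$ with $\csp\,V$, and $\nu(x)=\<x,z\>$.

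The next statement is a Darboux theorem. For normal forms of contact forms over divided powers see \cite{Sk}; we give a proof valid over any field.

\begin{proposition}
There is a Lie algebra isomorphism $\K\to\g$ that takes each $\K_n$ onto $\prod_{i\ge n}\g_i$.
\end{proposition}
\begin{proof}
Let $Z=\ker D_s$ be the centralizer of $\one$. For $y\in Z$, the map $x\mapsto[x,y]$ is the transpose of the operator
\[
h\mapsto y\cdot h=\<y,h_{(1)}\>h_{(2)}s+\sum\<y,h_{(1)}\d_i\>h_{(2)}\d^i .
\]
We have $y\cdot1=\pi(y)$, and on $\operatorname{gr}H=S(\dd)$ this operator induces multiplication by $\pi(y)$. Let $\h\subset Z$ be a subalgebra on which $\pi$ is injective, and let $\mathfrak c$ be a complement to $\pi(\h)$ in $\dd$. It follows that $H$ is a free $U(\h)$-module on the ordered monomials $b$ in a basis of $\mathfrak c$.

Starting from $\kk\one$, we construct subalgebras $\h\ni\one$ of this kind with $[y,y']=\om(\pi y,\pi y')\one$. Given $\h$ and $v\in V\setminus\pi(\h)$, the functional $\chi(y)=\om(v,\pi y)$ vanishes on $[\h,\h]$. Extend it to $U(\h)$ by the rule $\chi(uu')=\chi(u)\varepsilon(u')+\varepsilon(u)\chi(u')$, and define $x\in X$ by
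\[
\<x,u\cdot b\>=\chi(u)\varepsilon(b)+\varepsilon(u)\<f_v,b\>.
\]
Since $\one$ is $\h$-invariant, $[x,y]=\chi(y)\one$ for $y\in\h$. In particular $x\in Z$. Also $\<x,1\>=0$, and $x$ agrees with $\om(v,\cdot)$ on $\pi(\h)$ and on $\mathfrak c$. Thus $\pi(x)=v$, and we may replace $\h$ by $\h+\kk x$.

The process ends with $\h\simeq\n$, and then $a\mapsto a\cdot1$ is a bijection $A\to H$. Its transpose $\phi\colon\K\to\g$ commutes with the right actions of $\n$, which are by derivations. It preserves values at $1$ and on $V$, and $\<\phi x,z\>=\<x,s\>$. Therefore
\[
\<\phi[x,y],a\>=\<[x^{a_{(1)}},y^{a_{(2)}}],1\>=\<[(\phi x)^{a_{(1)}},(\phi y)^{a_{(2)}}],1\>=\<[\phi x,\phi y],a\>.
\]
The copy of $V$ in $\h$ lies in $\K_{-1}$, so $\phi(\K_n)\subset\prod_{i\ge n}\g_i$. The codimensions are equal.
\end{proof}

From now on we identify $\K$ with $\g$.

\section{Induced Modules and Singular Vectors}

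Put $\N=\ti\dd\oplus\K_0$. The letter $R$ will denote a finite-dimensional conformal $\N$-module. Both $\dd$ and $\n$ are complements to $\N$ in $\ti\K$, so
\[
\V(R):=U(\ti\K)\ot_{U(\N)}R=H\ot R=A\ot R.
\]
This is a finite $K(\dd,\theta)$-module. The two descriptions give the same PBW filtration, so each subquotient has the same rank over $H$ as over $A$. We use the second description and the grading $\V(R)_k=A_k\ot R$.

An element $a\ot f$ of $A\ot\End R$ will act on $A\ot R$ by $b\ot u\mapsto ba\ot fu$, and products will denote compositions of such operators. The \emph{coefficients} of an element of $A\ot E$ are its components in $E$ with respect to a basis of $A$.

\subsection{Modules of positive level}

\begin{proposition}\label{plevel}
Let $R$ be irreducible of level $n\ge1$. Then $\V(R)$ is irreducible of level $n$, and $\V(R)^{[n]}=R$. Moreover, $p>0$ and $p$ divides $\dim R$.
\end{proposition}
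\begin{proof}
By irreducibility $\K_{n+1}R=0$, and $\g_n$ is an abelian ideal of $\N/\K_{n+1}$. Over $\bar\kk$, the module $R$ is the sum of the generalized eigenspaces of $\g_n$, and these are submodules. The eigenvalue $0$ does not occur, because $R^{[n-1]}=0$. So the element $\Theta\in A_{n+2}\ot\End R$ that describes the action of $\g_n$ is triangular over $\bar\kk$, with nonzero diagonal entries. As $A\ot\bar\kk$ is a domain, $\Theta$ is injective on $A\ot R$.

Let $m\in\V(R)$ have top component $m_k\ne0$ of degree $k$. Since $xa=a_{(1)}x^{a_{(2)}}$ in $U(\g)$, we have $xm=(x\ot\id)(\Theta m_k)$ for $x\in\g_{n+k}$. Thus $\g_{n+k}m$ is a nonzero subspace of $R$, which proves the assertions about $\V(R)$.

For the last assertion, it is enough to show that $\g_n$ has trace zero on each generalized eigenspace. Otherwise some nonzero $h\in A_{n+2}$ defines a character of $\K_0$, that is, $\K_0\ot\K_0$ annihilates $\Delta(h)\beta$. The PBW symbol $\bar h\in S(\n)$ has degree at least $2$. All components of $\Delta(\bar h)r$ that have degree at least $2$ in both factors vanish, so $\bar h$ is primitive. Hence $p>0$ and $\bar h$ is a linear combination of $p$-th powers, so $\g_0$ kills $\bar h$. On the other hand, $\<[\g_0,\g_n],h\>=0$ and the equivariance of the pairing $\g_n\ot A_{n+2}\to\g_{-2}$ give $[x,h]=\nu(x)h$ for $x\in\g_0$. This is a contradiction.
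\end{proof}

\begin{example}\label{erank}
Let $p>0$ and $q=p^t$ with $t\ge1$. Since $z$ and $z^q$ are primitive, \eqref{bracket} gives, for $x,y\in\K_0$,
\[
\<[x,y],z\>=0,\qquad \<[x,y],z^q\>=\<x,z\>\<y,z^q\>-\<x,z^q\>\<y,z\>.
\]
So $xu_i=i\<x,z\>u_i+\<x,z^q\>u_{i+1}$, for $i\in\mathbb Z/p\mathbb Z$, defines an irreducible module $R$ of level $2q-2$, on which we let $\ti\dd$ act by zero. Then $\V(R)$ is irreducible of rank $p$ and has no nonzero singular vectors. In particular, it is not a quotient of a tensor module.
\end{example}

\subsection{Tensor modules}
Now let $\K_1R=0$. The canonical element $\Psi\in A_2\ot\g_0$ acts on $A\ot R$. Put
\[
\Phi=(S\ot\id)\Psi+(N+1)z,\qquad\Gamma=r-(\bar\Delta\ot\id)\Psi,
\]
where $\bar\Delta a=\Delta a-a\ot1-1\ot a\in V\ot V$ for $a\in A_2$. The operator $\Gamma$ acts on $A\ot A\ot R=A\ot\V(R)$. On this space, a subscript $1$ or $2$ indicates which copy of $A$ an operator uses. For $m=\sum a_i\ot u_i$, put $\hat m=\sum a_i\ot1\ot u_i$.

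Apply the maps $\gamma$ and $T$ with $\n$ in place of $\dd$. For $u\in R$ we have $\gamma(u)=1\ot zu+\sum\d_i\ot\d^iu+\Psi_1\hat u$. Since $\sum\d_i\d^i=-Nz$, equation \eqref{Tlinear} yields
\begin{equation}\label{action}
T\gamma(m)=(\Psi_1+\Gamma+\Phi_2)\hat m,\qquad m\in\V(R).
\end{equation}
Both $\Psi$ and $z$ transform under $\g_0$ by the character $\nu$. So $\Phi\colon R\ot\kk_\nu\to\V(R)_2$ is a homomorphism of $(\ti\dd\oplus\g_0)$-modules.

\begin{lemma}\label{lcoef}
{\rm(i)} If $m\in\V(R)_k$, then $\g_km$ is spanned by the coefficients of $\Psi m$.

{\rm(ii)} If $m\in\V(R)_2$ and $\Psi m=0$, then $\g_1m$ is spanned by the coefficients of $\Gamma\hat m\in A_3\ot\V(R)_1$.

{\rm(iii)} If $R$ is irreducible, every nonzero submodule $W$ of $\V(R)$ contains $\Phi(R)$.
\end{lemma}
\begin{proof}
The three terms of \eqref{action} have degrees $0,1,2$ in the factor $\V(R)$, and $T-\id$ raises this degree. This proves (i) and (ii). For (iii), let $\sum a_i\ot u_i\ne0$ be the lowest component of some $m\in W$. Say it has degree $k$, and take the $a_i$ linearly independent. The component of $T\gamma(m)$ in $A_k\ot W$ is $\sum a_i\ot\Phi u_i$. So $\{u\in R\mid\Phi u\in W\}$ is a nonzero submodule of $R$.
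\end{proof}

For irreducible $R$, let $\LL(R)$ be the quotient of $\V(R)$ by the largest graded submodule that meets $R$ trivially.

\begin{lemma}\label{lhead}
The module $\LL(R)$ is simple, and $\LL(R)^{[0]}=R$. The module $\V(R)$ has finite length, its composition factors have the form $\LL(R')$, and it has a unique maximal submodule.
\end{lemma}
\begin{proof}
A homogeneous singular vector of positive degree generates a graded submodule that meets $R$ trivially. Hence $\LL(R)^{[0]}=R$. Since $\K_1$ lowers degrees, every nonzero submodule contains a nonzero singular vector. So $\LL(R)$ is simple.

The $A$-module $\V(R)$ is Noetherian. In a descending chain of submodules $W_i$, we may assume that all ranks are equal. Then $W_1/W_i$ is torsion, and Lemma \ref{lfinite} gives $W_i\supset\n W_1$. As $\n W_1$ has finite codimension in $W_1$, the chain stabilizes. Each factor in a maximal chain of graded submodules is $\LL(R')$, where $R'$ is its lowest component. A nonzero map $\V(R)\to\LL(R')$ sends $R$ onto $R'$, so it is the projection onto $\LL(R)$.
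\end{proof}

We regard a $\g_0$-module $U$ as an $\N$-module killed by $\ti\dd$ and $\K_1$. For a $\dd$-module $\Pi$, we have $\V(\Pi\bt U)=\Pi\bt\V(U)$ over $\ti\dd\oplus\g$.

\section{Irreducibility of Tensor Modules}

In this section we determine which tensor modules are reducible.

\subsection{An irreducibility criterion}
Let $\Soc(R)$ be the submodule of $\V(R)$ generated by $\Phi(R)$. By the PBW theorem, its component of degree zero is $\g_2\Phi(R)+\g_1\g_1\Phi(R)$.

\begin{definition}
We call $R$ \emph{degenerate} if $\Soc(R)\cap R=0$. By Lemma \ref{lcoef}, this is equivalent to the identities
\begin{equation}\label{degen}
\Psi\Phi=0,\qquad\Psi_2\Gamma\Phi_1=0 .
\end{equation}
\end{definition}

The following is immediate from Lemma \ref{lcoef}(iii).

\begin{lemma}\label{lcrit}
Let $R$ be irreducible. If $R$ is not degenerate, then $\V(R)$ is irreducible. If $R$ is degenerate and $\Phi\ne0$, then $\Soc(R)$ is proper, and it is the unique minimal submodule of $\V(R)$.
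\end{lemma}

\subsection{The modules $U(j,\la)$}
Consider the operators
\[
\de^+=\sum_i\d_i\ot\eta_{\d^i}=\sum_{i=1}^N(Q_i\ot\eta_{P_i}-P_i\ot\eta_{Q_i}),\qquad \de^-=\sum_i\d^i\ot\iota_{\d_i}
\]
on $A\ot\bigwedge V$. By \eqref{gzero}, an element $x\in\g_0$ acts on $\bigwedge V$ as $\sum\<x,\d^l\d_i\>\eta_{\d^i}\iota_{\d_l}$. Thus $\Psi=\de^+\de^-$ there. We have $[\d^l,\d_i]=\de^l_iz$ and $\iota_{\d_l}\eta_{\d^i}+\eta_{\d^i}\iota_{\d_l}=\de^i_l$. On $A\ot\La^j$ these give $(S\ot\id)\Psi=\Psi-jz$, together with the familiar relations of $\mathfrak{osp}(1|2)$:
\begin{equation}\label{osp}
\begin{gathered}
\de^+\de^-+\de^-\de^+=(1-\ka_j)z,\qquad(\de^+)^2=zB,\qquad(\de^-)^2=zC,\\
\de^-B=B\de^-+\de^+ .
\end{gathered}
\end{equation}
The last relation follows from the first two. For the module $\La^j\ot\kk_{\la\nu}$, and hence for its subquotients, we obtain
\begin{equation}\label{explicit}
\Psi=\de^+\de^-+\la z,\qquad\Phi=\de^+\de^-+(\ka_j-\la)z,\qquad\Gamma=\de_2^-\de_1^+-\de_2^+\de_1^- .
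\end{equation}

\begin{proposition}\label{pfund}
For $0\le j\le N$, the module $U(j,\la)$ is degenerate if and only if $\la=0$ or $\la=\ka_j$. Moreover, in $V\ot(\La^j/\La^j_\perp)$ the following hold.

{\rm(i)} The space $\g_1\Phi(U_j^-)$ is zero if $j=N$. If $j<N$, it contains the vector $\ka_j\de^-(P_1\wedge\dots\wedge P_{j+1})$.

{\rm(ii)} For $j\ge1$, we have $\g_1\Phi(U_j^+)=(\ka_j+1)\de^+(\La_0^{j-1})$.
\end{proposition}
\begin{proof}
Write $\ka=\ka_j$ and let $u\in\La_0^j$. Since $Cu=0$, relations \eqref{osp} give
\begin{equation}\label{cube}
\de^-\de^+\de^-u=-\ka z\de^-u .
\end{equation}
Hence $\Psi\Phi u=\la(\ka-\la)z^2u$, and the condition on $\la$ is necessary. It remains to compute $\Gamma\Phi_1\hat u$ in the two cases.

Let $\la=0$. Then $\de^-\Phi u=0$ by \eqref{cube}, and
\[
\Gamma\Phi_1\hat u=z_1\de_2^-\hat y,\qquad y=(B\de^-+\ka\de^+)u\in V\ot\La^{j+1}.
\]
We claim that $y\in V\ot\La_0^{j+1}$. By equivariance we may take $u=P_1\wedge\dots\wedge P_j$. The coefficient of $Q_i$ in $y$ is $\ka P_i\wedge u$. For $i>j$, the coefficient of $P_i$ is $-\ka Q_i\wedge u$. If $j\ge1$, then, since $\ka-1=N-j$, the coefficient of $P_1$ is
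\[
\sum_{i>j}P_2\wedge\dots\wedge P_j\wedge(P_1\wedge Q_1-P_i\wedge Q_i),
\]
and similarly for $P_2,\dots,P_j$. So the claim follows from \eqref{diff}. As $\Psi\de^-=z\de^+C$ kills $\La_0^{j+1}$, the module $U_j^-$ is degenerate. Part (i) follows from $\La_0^{N+1}=0$ and from the coefficient of $Q_{j+1}$.

Let $\la=\ka$. By \eqref{osp} and \eqref{cube},
\[
\Gamma\Phi_1\hat u=z_1(\de_2^-B+\ka\de_2^+)\de_1^-\hat u=z_1\bigl(B\de_2^-+(\ka+1)\de_2^+\bigr)\de_1^-\hat u .
\]
The first summand vanishes modulo $\La_\perp^j$, which gives (ii). On $A\ot\La^{j-1}$ we have $\Psi\de^+=\de^+(\de^-\de^++\ka z)=-zB\de^-$, and this also vanishes modulo $\La_\perp^j$. So $U_j^+$ is degenerate.
\end{proof}

\subsection{Classification of reducible tensor modules}

\begin{proposition}\label{pdegen}
Every irreducible degenerate $R$ has the form $\Pi\bt U_j^\pm$, where $0\le j\le N$ and $\Pi$ is an irreducible $\dd$-module.
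\end{proposition}
\begin{proof}
The $U_j^\pm$ are absolutely irreducible. So it suffices to show that every nonzero degenerate $\g_0$-module $R$ receives a nonzero map from one of them. For this we may assume that $\kk$ is algebraically closed.

For $v\in V$, let $\xi_v$ be the character of $A$ with $\xi_v(w)=\om(w,v)$ and $\xi_v(z)=0$. Put $e_v=(\xi_v\ot\id)\Psi$. This is the map $w\mapsto\om(v,w)v$, and these maps span $\spa\,V$. Put $e_{v,w}=e_{v+w}-e_v-e_w$. Applying $\xi_v$ and $\xi_v\ot\xi_w$ to \eqref{degen}, we find that on $R$
\begin{equation}\label{nilp}
e_v^2=0,\qquad e_we_{v,w}e_v=0\quad\text{if }\ \om(v,w)=0 .
\end{equation}
If $p>0$, the $p$-semilinear map $x\mapsto x^p-x^{[p]}\in\End R$ vanishes on all $e_v$, so $R$ is restricted over $\spa\,V$. In every characteristic, then, $R$ has a simple $\spa\,V$-submodule $L=L(\mu)$, with $\mu$ restricted if $p>0$. We show that $\mu_1\le1$.

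Let $p\ne2$. Linearizing $e_v^2=0$ gives $2e_ve_{v,w}=0$ whenever $\om(v,w)=0$. For $v=Q_N$, this shows that $e_v\uu=\uu e_v=0$ on $L$. By \eqref{layers}, $e_vL=e_vL^{(\mu_1)}\subset L^{(-\mu_1)}$. As $e_v$ has degree $-2$, either $\mu_1=1$ or $e_vL=0$. In the second case all conjugates of $e_v$ kill $L$, so $\mu=0$.

Let $p=2$, and suppose $\mu_1\ge2$. Since $\mu$ is restricted, $(\mu_i,\mu_{i+1})=(2,1)$ for some $i<N$. So $L$ has the Steinberg module as a subquotient over the corresponding subgroup $\Sp_4$. For $v=P_i$ and $w=P_{i+1}$, the element $e_we_{v,w}e_v$ is a product of three distinct positive root vectors. It therefore acts nontrivially on the Steinberg module, contrary to \eqref{nilp}.

Thus $L=L_j$ for some $j$. An eigenvector of $\g_0/\spa\,V$ in $\Hom_{\spa\,V}(L_j,R)$ gives an embedding $U(j,\la)\to R$, and Proposition \ref{pfund} applies.
\end{proof}

\begin{theorem}\label{tred}
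Let $R$ be irreducible, with $\K_1R=0$ and $\g_0R\ne0$. Then $\V(R)$ is reducible if and only if $R\simeq\Pi\bt U_j^\pm$ with $1\le j\le N$.
\end{theorem}
\begin{proof}
By Lemma \ref{lcrit} and Proposition \ref{pdegen}, we need only consider $R=\Pi\bt U_j^\pm$. If $j\ge1$, then $\spa\,V$ acts nontrivially, so $\Phi\ne0$ and $\V(R)$ is reducible. If $j=0$, then $\Psi=\la z$ with $\la\ne0$. By Lemma \ref{lcoef}(i), all singular vectors lie in $R$, so $\V(R)$ is irreducible.
\end{proof}

\section{Tensor Modules of de Rham Type}

Put $\V_j^\pm=\V(U_j^\pm)$ and $\LL_j^\pm=\LL(U_j^\pm)$. We realize the $\LL_j^\pm$ as images of differentials and compute their ranks. Note that $\LL_0^-=\kk$ is the trivial module, and that $\LL_0^+=\V_0^+$ if $\ka_0\not\equiv0$.

\subsection{The differentials}

\begin{theorem}\label{tdiff}
The following are homomorphisms of $K(\dd,\theta)$-modules:
\begin{align}
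\tag{a}\de^-&\colon\V_j^-\to\V_{j-1}^-, &&1\le j\le N,\quad\ka_j\not\equiv-1,\\
\tag{b}\de^+\de^-&\colon\V_j^-\to\V_j^+, &&1\le j\le N,\quad\ka_j\equiv-1,\\
\tag{c}\de^+&\colon\V_j^+\to\V_{j+1}^+, &&0\le j<N,\quad\ka_j\not\equiv0,\\
\tag{d}\de^+\de^-+z&\colon\V_N^+\to\V_N^- .
\end{align}
In each case the kernel is the unique maximal submodule of the source, and the image is the unique minimal submodule of the target.
\end{theorem}
\begin{proof}
In each case the target is $\V(U)$ with $U$ degenerate and $\Phi\ne0$; in (a) with $j=1$ we have $\Phi=\ka_0z\ne0$. So Lemma \ref{lcrit} applies.

In cases (a) and (c), Lemma \ref{lwedge} shows that $\de^\pm$ is a well-defined nonzero map $U_j^\pm\to V\ot U$. It is $\g_0$-equivariant; in (c) this uses that $r$ has weight $\nu$ and $\ka_{j+1}+1=\ka_j$. Its image is irreducible and meets $\Soc(U)$ by Proposition \ref{pfund}. Hence the image lies in $\Soc(U)_1$, which consists of singular vectors.

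In cases (b) and (d), the map is the operator $\Phi$ of the target, and the source is $\V(U\ot\kk_\nu)$. Proposition \ref{pfund} gives $\g_1\Phi(U)=\g_2\Phi(U)=0$.

In all cases we obtain a nonzero homomorphism with image in the simple module $\Soc(U)$. Lemma \ref{lhead} identifies its kernel.
\end{proof}

Consecutive differentials therefore compose to zero. If $p=0$ or $p>N+1$, they form a complex of the shape found in \cite[Section 6]{BDK2}:
\begin{equation}\label{rumin}
0\to\V_0^+\to\V_1^+\to\dots\to\V_N^+\to\V_N^-\to\dots\to\V_1^-\to\V_0^- .
\end{equation}
If $0<p\le N+1$, put $l=N+2-p$. The differentials then give a complex of period $2p-2$:
\begin{equation}\label{cycle}
\dots\to\V_l^+\to\dots\to\V_N^+\to\V_N^-\to\dots\to\V_l^-\to\V_l^+\to\cdots .
\end{equation}
For every $j\ge p$ with $\ka_j\equiv0$ there is also a complex of period $2p-1$. It descends from $\V_j^-$ to $\V_{j-p+1}^-$, passes to $\V_{j-p+1}^+$ by (b), and ascends to $\V_j^+=\V_j^-$.

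\subsection{Fibers and ranks}
In this subsection $\kk$ is algebraically closed; extending scalars does not affect the ranks of the differentials. Let $\xi=\xi_{Q_N}$, and put $F(E)=\kk_\xi\ot_AE$ for a $\g$-module $E$. This is a module over $\csp\,V'\ltimes\uu$, and $F(\V(U))=U$.

\begin{lemma}\label{lexact}
On subquotients of the modules $\V_j^\pm$, the functor $F$ is exact and $\dim F(E)=\rk E$.
\end{lemma}
\begin{proof}
A finite free resolution shows that $\rk E=\sum(-1)^i\dim\Tor_i^A(\kk_\xi,E)$. So it suffices to prove that the higher $\Tor$ groups vanish for simple $E$. By Lemma \ref{lhead} and Theorem \ref{tred}, such an $E$ is either free over $A$ or one of the $\LL_i^\pm$. In the second case it is $\Sp(V)$-equivariant, and it is either $\kk$ or torsion-free. View the kernel and cokernel of $z$ on $E$ as coherent sheaves on $V^*=\operatorname{Spec}A/zA$. The kernel is supported at $0$. The cokernel is locally free on the orbit $V^*\setminus\{0\}$, which contains $\xi$. The vanishing follows.
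\end{proof}

\begin{proposition}\label{pfiber}
Over $\Sp(V')$, the fibers of the images of the maps {\rm(a)--(d)} have the classes
\[
[L'_{j-1}]+[L'_{j-2}],\qquad[L'_{j-1}],\qquad[L'_j]+[L'_{j-1}],\qquad[L'_{N-1}],
\]
respectively. In particular, \eqref{ranks} holds.
\end{proposition}
\begin{proof}
By exactness, we must find the images of $F(\de^-)=\iota_{Q_N}$, of $F(\de^+)=-\eta_{Q_N}$ and, in cases (b) and (d), of $e_{Q_N}$. The last operator maps $L_j^{(1)}$ isomorphically onto $L_j^{(-1)}$ and kills the other components.

The map $\iota_{Q_N}\colon L_j\to L_{j-1}$ has degree $-1$, so it kills $L_j^{(-1)}$. It is nonzero on $P_1\wedge\dots\wedge P_{j-1}\wedge P_N$, hence injective on $L_j^{(1)}\simeq L'_{j-1}$. For $j\ge2$ it is nonzero on
\[
P_1\wedge\dots\wedge P_{j-2}\wedge(P_N\wedge Q_N-P_{j-1}\wedge Q_{j-1}),
\]
so it maps $L_j^{(0)}$ onto $L_{j-1}^{(-1)}\simeq L'_{j-2}$. This settles (a). Case (c) follows by adjointness, since the $L'_i$ are self-dual.
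\end{proof}

\section{Classification of Irreducible Finite Modules}

We first describe the reducible tensor modules, and then state the main theorem.

\begin{theorem}\label{tfactors}
Let $1\le j\le N$.

{\rm(i)} If $\ka_j\not\equiv0$, then $\g$ acts trivially on the quotient of the maximal submodule of $\V_j^\pm$ by the minimal one. Thus $\V_j^\pm$ has exactly two nontrivial composition factors, and they are given by Theorem \ref{tdiff}.

{\rm(ii)} If $\ka_j\equiv0$, then, modulo trivial composition factors,
\[
[\V_j^\pm]=[\LL_j^-]+[\LL_{j-1}^+]+[\LL_{j+1}^-]+\sum_{t\ge1,\ 2p^t\le j}b_t(\ka_j)\,[\LL^-_{j+1-2p^t}] .
\]
The first two terms are the simple quotient and the simple submodule.
\end{theorem}
\begin{proof}
All the simple modules listed are defined over the prime field and are absolutely simple. So we may assume that $\kk$ is algebraically closed. Let $W$ be the maximal submodule and $\Soc$ the minimal one.

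(i) By Lemma \ref{lcoef}(i) we have $\Psi W=0$, while $\Phi W\subset\Soc$. By \eqref{explicit}, $\Phi-\Psi=\pm\ka_jz$. Hence $z$ kills $W/\Soc$, and Lemma \ref{lfinite} applies.

(ii) Here $p>0$ and $j<N$. By Theorem \ref{tdiff}, $W=\ker\de^-$ and $\Soc=\im\de^+\simeq\LL_{j-1}^+$. Thus
\[
F(W/\Soc)=\ker(\iota_{Q_N}\colon L_j\to L_{j-1})\big/\eta_{Q_N}L_{j-1}.
\]
The kernel has no component of degree $1$, and the image contains $L_j^{(-1)}$. So $F(W/\Soc)$ is concentrated in degree $0$, and $\uu$ kills it. Since $b_0(\ka_j)=2$, Proposition \ref{pfiber} and \eqref{branch} give
\begin{equation}\label{middle}
[F(W/\Soc)]=[L'_j]+\sum_{t\ge1}b_t(\ka_j)[L'_{j-2p^t}] .
\end{equation}
The scalars of $\GSp(V')$ act on $L_j^{(0)}$ with weight $j$. Hence the factors in \eqref{middle} have the form $L'_{j-2m}\ot\nu^m$ with $p\mid m$. Over $\csp\,V'$ they are therefore the modules $U'(j-2m,0)$.

Let $\LL(U)$ be a nontrivial composition factor of $W/\Soc$. By Lemma \ref{lexact}, $F(\LL(U))$ is a nonzero quotient of $U$ and a subquotient of $F(W/\Soc)$. Suppose that $\LL(U)=\V(U)$. Then $e_{Q_N}U=0$. Any nonzero vector can serve as $Q_N$, so $U=U(0,\la)$. The previous paragraph forces $\la=0$, which contradicts the nontriviality of $\LL(U)$.

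Hence $U=U(i,\la)$ with $i\ge1$, by Theorem \ref{tred}. Then $F(\LL(U))=U'(i-1,\la)$ by \eqref{top}, and again $\la=0$. So the nontrivial factors of $W/\Soc$ are modules $\LL_i^-$, each of which contributes exactly one $L'_{i-1}$ to \eqref{middle}. The formula follows.
\end{proof}

For example, if $\ka_j=p^n$ with $n\ge1$, and $j\ge2p^{n-1}$, then $\V_j^\pm$ has at least $2n+1$ nontrivial composition factors.

\begin{corollary}
The modules $\V_j^\pm$, $1\le j\le N$, all have length two if and only if $p=0$ or $p>N+1$.
\end{corollary}
\begin{proof}
If $0<p\le N+1$ and all lengths were two, then \eqref{cycle} would be exact. It would give an infinite minimal graded free resolution over $A$, which is impossible because $A$ has finite global dimension.

Otherwise, denote the terms of \eqref{rumin} by $E^0,\dots,E^{2N+1}$. The first map is injective. Let $1\le q\le2N$, and assume exactness at the terms before $E^q$. The image $I\subset E^q$ then has a free resolution of length $q-1$. By Poincar\'e duality, $\Ext_A^i(\kk,A)=0$ for $i\le2N$, so $\Ext_A^1(\kk,I)=0$. Hence $E^q/I$ has no nonzero $\n$-invariants. By Theorem \ref{tfactors}(i), the complex is exact at $E^q$, which therefore has length two.
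\end{proof}

\begin{theorem}\label{tmain}
Let $\kk$ be an arbitrary field. Every finite irreducible $K(\dd,\theta)$-module is isomorphic to exactly one of the following, where $\Pi$ runs over the isomorphism classes of finite-dimensional irreducible $\dd$-modules.

\smallskip
{\rm(i)} The induced modules $\V(R)$, where $R$ runs over the isomorphism classes of finite-dimensional irreducible conformal $(\dd\oplus\K_0)$-modules with $\K_0R\ne0$, other than the $\Pi\bt U_j^\pm$ with $1\le j\le N$.

\smallskip
{\rm(ii)} The modules $\Pi\bt\LL_j^-$ with $1\le j\le N$.

\smallskip
{\rm(iii)} The modules $\Pi\bt\LL_j^+$ with $1\le j\le N$ and $\ka_j\not\equiv0$.

\smallskip\noindent
All of these are irreducible. Those in {\rm(ii)} and {\rm(iii)} are the images of the differentials of Theorem \ref{tdiff} tensored with $\Pi$, and their ranks are $\dim\Pi$ times the numbers \eqref{ranks}. The irreducible modules that are not quotients of tensor modules are the $\V(R)$ with $\K_1R\ne0$. They exist if and only if $p>0$, and their ranks are divisible by $p$.
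\end{theorem}
\begin{proof}
Let $E$ be finite and irreducible, of level $n$. By Lemma \ref{lfinite}, $E^{[n]}$ contains a finite-dimensional irreducible $\N$-module $R$. This $R$ also has level $n$, and $E$ is a quotient of $\V(R)$. If $n\ge1$, then $E=\V(R)$ by Proposition \ref{plevel}. If $n=0$, then $E=\LL(R)$ by Lemma \ref{lhead}. In the latter case $\K_0R\ne0$, since otherwise $\K$ would act trivially on $\LL(R)=R$.

Conversely, by the same two results, every irreducible $R$ with $\K_0R\ne0$ gives an irreducible module $E$ of the same level $n$, and $E^{[n]}=R$. So $E$ and $R$ determine each other.

Theorem \ref{tred} tells us when $\LL(R)\ne\V(R)$. In those cases $\LL(\Pi\bt U_j^\pm)=\Pi\bt\LL_j^\pm$, because the right-hand side is a graded quotient with no singular vectors of positive degree. Also $U_j^+\simeq U_j^-$ exactly when $\ka_j\equiv0$. This gives the list. The remaining statements follow from Theorem \ref{tdiff}, Propositions \ref{pfiber} and \ref{plevel}, and Example \ref{erank}.
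\end{proof}

The identity of $V$ acts on $U(j,\la)$ by the scalar $j+2\la$. So in characteristic $0$ the modules $U_j^-$ and $U_j^+$ are $(R(\pi_j),j)$ and $(R(\pi_j),2N+2-j)$ in the notation of \cite{BDK2}. For algebraically closed $\kk$ of characteristic $0$, Theorem \ref{tmain} thus becomes \cite[Theorem 9.2]{BDK2}.

\begin{thebibliography}{BDK3}

\bibitem[BDK]{BDK} B. Bakalov, A. D'Andrea, and V. G. Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[BDK1]{BDK1} B. Bakalov, A. D'Andrea, and V. G. Kac, \emph{Irreducible modules over finite simple Lie pseudoalgebras I. Primitive pseudoalgebras of type $W$ and $S$}, Adv. Math. \textbf{204} (2006), 278--346.

\bibitem[BDK2]{BDK2} B. Bakalov, A. D'Andrea, and V. G. Kac, \emph{Irreducible modules over finite simple Lie pseudoalgebras II. Primitive pseudoalgebras of type $K$}, Adv. Math. \textbf{232} (2013), 188--237; arXiv:1003.6055.

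\bibitem[BDK3]{BDK3} B. Bakalov, A. D'Andrea, and V. G. Kac, \emph{Irreducible modules over finite simple Lie pseudoalgebras III. Primitive pseudoalgebras of type $H$}, arXiv:2001.04104.

\bibitem[BS]{BS} A. A. Baranov and I. D. Suprunenko, \emph{Branching rules for modular fundamental representations of symplectic groups}, Bull. London Math. Soc. \textbf{32} (2000), 409--420; arXiv:math/0003210.

\bibitem[D]{D} A. D'Andrea, \emph{Irreducible modules over finite simple Lie pseudoalgebras IV. Non-primitive pseudoalgebras}, arXiv:2005.07470.

\bibitem[Ho]{Ho} R. R. Holmes, \emph{Simple restricted modules for the restricted contact Lie algebras}, Proc. Amer. Math. Soc. \textbf{116} (1992), 329--337.

\bibitem[HZ]{HZ} R. R. Holmes and C. Zhang, \emph{Some simple modules for the restricted Cartan-type Lie algebras}, J. Pure Appl. Algebra \textbf{173} (2002), 135--165.

\bibitem[Hu]{Hu} N. Hu, \emph{The graded modules for the graded contact Cartan algebras}, Comm. Algebra \textbf{22} (1994), 4475--4497.

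\bibitem[J]{J} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ko]{Ko} I. A. Kostrikin, \emph{Representations of height $1$ of infinite-dimensional Lie algebras of the series $K_n$}, Uspekhi Mat. Nauk \textbf{34} (1979).

\bibitem[Li+]{Li} Z. Li, C. Cheng, S. Liu, R. L\"u, K. Zhao, and Y. Zhao, \emph{Simple smooth modules over the Lie algebras of polynomial vector fields}, arXiv:2506.18262.

\bibitem[Ma]{Ma} C. Ma, \emph{Extensions of restricted simple modules for restricted Lie algebras of Cartan type}, arXiv:2610.08184.

\bibitem[Rud]{Rud} A. N. Rudakov, \emph{Irreducible representations of infinite-dimensional Lie algebras of Cartan type}, Math. USSR Izv. \textbf{8} (1974), 836--866.

\bibitem[Rum]{Rum} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\bibitem[Sk]{Sk} S. Skryabin, \emph{The normal shapes of the symplectic and contact forms over algebras of divided powers}, arXiv preprint, 2019.

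\end{thebibliography}

\end{document}
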